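\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nil}{\operatorname{Nil}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The cogrowth series of the Heisenberg group\\ is differentially transcendental}
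\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cogrowth series of a finitely generated group counts the words in the generators that represent the identity. For amenable groups, it is known to be $D$-finite in the virtually abelian case and not $D$-finite outside the virtually nilpotent case. In this paper we treat the basic group left between these two results, the discrete Heisenberg group. For every finite symmetric generating set, we show that a linear differential equation for the cogrowth series would have local monodromy of infinite nilpotence index. The series is therefore not $D$-finite, and is not a diagonal in any number of variables. We then prove that it satisfies no algebraic differential equation. In particular, this holds for the generating function of closed walks on the square lattice with signed area zero.
\end{abstract}

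\section{Introduction}
Let $G$ be a group with a finite symmetric generating set $\Sigma$, and let $c_n$ be the number of words of length $n$ in $\Sigma$ that represent the identity. The series $\sum c_nt^n$ is the \emph{cogrowth series} of $(G,\Sigma)$. Its radius of convergence detects amenability, and its coefficients are, after rescaling, the return probabilities of the simple random walk on $G$. It will cost us nothing to allow weights on the generators, so we make the following definition.

\begin{definition}
A probability measure $\mu$ on $G$ is \emph{admissible} if it is symmetric, its values are algebraic numbers, and its support is finite and generates $G$. Its \emph{Green function} is
\[ f_\mu(t)=\sum_{n\geq 0}\mu^{*n}(1)\,t^n. \]
\end{definition}

The cogrowth series is $f_\mu(|\Sigma|t)$ for the uniform measure on $\Sigma$. One would like to know how the group determines the position of $f_\mu$ in the hierarchy
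\[ \text{rational}\subset\text{algebraic}\subset\text{diagonal}\subset D\text{-finite}\subset D\text{-algebraic}. \]
Here a series is $D$-finite (resp.\ $D$-algebraic) if it satisfies a nonzero linear (resp.\ polynomial) differential equation over $\C[t]$. The cogrowth series is rational exactly for finite groups \cite{Kou}, algebraic for virtually free groups (see \cite{Woe}), and a diagonal for virtually abelian groups (see \cite{Bis}). Answering a question of Kontsevich, Garrabrant and Pak \cite{GP} found linear groups for which it is not $D$-finite. Bell and Mishna \cite{BM} showed that it is never $D$-finite for an amenable group that is not virtually nilpotent.

This leaves the groups of polynomial growth, where the leading asymptotics of $c_n$ \cite{Ale} are compatible with $D$-finiteness. Pak and Soukup \cite{PS} proved undecidability results for cogrowth in unitriangular groups of very large size. They obtained a cogrowth series that is not $D$-algebraic only under a Diophantine conjecture. Bodart \cite{Bod} constructed a virtually nilpotent group with one specially chosen generating set whose Green function is not $D$-finite. These results do not decide the first and most natural case, the Heisenberg group
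\[ H=\langle a,b\mid [a,b]\text{ is central}\rangle . \]
For $\Sigma=\{a^{\pm1},b^{\pm1}\}$, the number $c_n$ counts closed walks of length $n$ on $\Z^2$ with signed area zero. To our knowledge, it has remained open whether this series is $D$-finite (see the discussion in \cite{PS}).

In this article we settle the problem for all generating sets at once. For every admissible measure on $H$, we show that $f_\mu$ is not $D$-finite (see Theorem \ref{t: not D-finite}) and not even $D$-algebraic (see Theorem \ref{t: not D-algebraic}). Consequently, a nilpotent group of growth degree at most four has a $D$-algebraic cogrowth series if and only if it is virtually abelian (see Corollary \ref{c: degree four}). We do not treat general nilpotent groups.

Our starting point is an idea of Harder and Kramer-Miller \cite{HKM}. They measure the complexity of a series by the nilpotence index of its local monodromy at the origin, and they bound this index for a diagonal in terms of the number of variables. We use this idea twice. The moments of the area of a closed walk are governed by diagonals in three variables, and we show that these attain the bound of \cite{HKM}. We then show that a differential operator annihilating $f_\mu$ must annihilate certain polynomials, of arbitrarily large degree, in the associated periods. Its nilpotence index would thus be infinite. These polynomials appear in the expansion of $f_\mu$ at $t=1$ multiplied by distinct powers of $\pi$, and the transcendence of $\pi$ separates them. The use of transcendental constants in local expansions as an obstruction is familiar from work of Flajolet \cite{Fla}.

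The paper has three further sections. In \S\ref{s: expansions} we compute the expansion of the return probabilities to all orders. The tools there are standard: the relation between $H$ and Harper's operator \cite{BVZ}, the semiclassical analysis of that operator \cite{HS,BCBC}, and the quantum Birkhoff normal form \cite{Sj,CV}. We include proofs because we need uniform errors and control of the field of coefficients. In \S\ref{s: monodromy} we identify the terms of the expansion with periods and determine their monodromy at $t=0$. In \S\ref{s: applications} we deduce the two theorems, and we close with examples and questions.

\section{Local expansions}\label{s: expansions}
Let $K$ be the field of real algebraic numbers. In \S\ref{s: expansions} and \S\ref{s: monodromy} we fix $r\geq1$ and an admissible measure $\mu$ on
\[ H_r=\langle a,b,c\mid c\text{ is central},\ aba^{-1}b^{-1}=c^r\rangle. \]
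Thus $H=H_1$. We write $C$ and $\eta$ for positive constants, which may change from line to line, and we put $\mathbb J=\{\frac12,\frac32,\frac52,\dots\}$.

\subsection{Background on Harper operators and normal forms}
We work in continuous time. Define
\[ h(s)=e^{-s}\sum_{n\ge0}\mu^{*n}(1)\frac{s^n}{n!},\qquad
h(s,\theta)=e^{-s}\sum_{n\geq0}\frac{s^n}{n!}\sum_{m\in\Z}\mu^{*n}(c^m)e^{-im\theta/r}. \]
Since $\mu$ is symmetric, $h(s,\theta)$ is even in $\theta$, and
\begin{equation}\label{eq: average}
h(s)=\frac1{\pi r}\int_0^{\pi r}h(s,\theta)\,d\theta .
\end{equation}

For $\theta>0$, let $x$ and $\xi=-i\theta\frac{d}{dx}$ act on $L^2(\R)$, so that $[x,\xi]=i\theta$. Put $W(v)=\exp i(v_1x+v_2\xi)$. The group $H_r$ acts unitarily by $a\mapsto e^{ix}$, $b\mapsto e^{i\xi}$, $c\mapsto e^{-i\theta/r}$. An element $g$ acts as $e^{i\theta\gamma(g)}W(v(g))$, where $\gamma(g)\in\Q$ and $v(g)$ is the image of $g$ in $H_r/\langle c\rangle=\Z^2$. Let $\Delta$ be the operator by which $1-\sum\mu(g)g$ acts.

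For $p\in\R^2$ let $T_p$ be a unitary operator that translates $(x,\xi)$ by $2\pi p$. If $p\in\Z^2$, it commutes with $H_r$. Define $\tau(\sum_{v\in\Z^2}\alpha_vW(v))=\alpha_0$ on finite sums. Since $\tau(A)$ is the average of $T_pAT_p^{-1}$ over $p\in[0,1]^2$, we have $|\tau(A)|\leq\|A\|$. Hence $\tau$ extends to the norm closure, and
\[ h(s,\theta)=\tau(e^{-s\Delta}). \]
If $A$ has a Schwartz kernel, Poisson summation applied to its Weyl symbol gives the well-known formula (cf.\ \cite{Rie})
\begin{equation}\label{eq: Poisson}
\Per(A):=\sum_{p\in\Z^2}T_pAT_p^{-1}=\frac{\theta}{2\pi}\sum_{v\in\Z^2}\Tr\big(AW(-v)\big)W(v).
\end{equation}
In particular $\tau(\Per A)=\frac\theta{2\pi}\Tr A$.

\begin{lemma}\label{l: gap}
Let $0<\theta\leq\pi r$, let $\psi$ be a unit vector, and put $\delta=\langle\Delta\psi,\psi\rangle$. Then $\delta\geq\eta\theta$, and
\[ \|W(v)\psi-\psi\|\leq C|v|\delta^{1/2}+\theta|v|^2\qquad(v\in\Z^2). \]
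\end{lemma}
\begin{proof}
We have $2\delta=\sum\mu(g)\|g\psi-\psi\|^2$. The support of $\mu$ generates, so $\|g\psi-\psi\|\leq C\delta^{1/2}$ for $g=a^{\pm1},b^{\pm1},c$. As $W(v)$ differs from $a^{v_1}b^{v_2}$ by a phase of angle $\theta|v_1v_2|/2$, the displayed bound follows. The case $g=c$ gives $\delta\geq\eta$ for $\theta\geq1$. For $\theta\leq1$, the identity
\[ (a-1)(b-1)-(b-1)(a-1)=(e^{-i\theta}-1)ba \]
gives $|e^{-i\theta}-1|(1-C\delta^{1/2})\leq C\delta$, and so $\delta\geq\eta\theta$.
\end{proof}

Give $x,\xi,\theta$ the degrees $1,1,2$. By symmetry of $\mu$, the Taylor expansion of $\Delta$ begins with the positive definite form $\frac12\sum\mu(g)(v_1(g)x+v_2(g)\xi)^2$. We write this form as $\omega u$, where $\omega\in K$ is positive and $u=\frac12(x_1^2+\xi_1^2)$ in linear symplectic coordinates $x_1,\xi_1$ defined over $K$. The operator $u$ has the simple eigenvalues $\theta j$, $j\in\mathbb J$. In particular $\theta\leq 2u$.

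\begin{definition}
Let $\cO_d$ be the set of families $A=(A_\theta)_{0<\theta\leq1}$ of operators on Schwartz space with the following property. For each $n\geq0$ there are $n'$ and $C$, independent of $\theta$, such that
\[ \|u^nA\psi\|\leq C\|u^{n+d/2}(1+u)^{n'}\psi\|. \]
\end{definition}

We have $\cO_{d+1}\subset\cO_d$ and $\cO_d\cO_{d'}\subset\cO_{d+d'}$. Raising and lowering operators show that $x,\xi\in\cO_1$ and $\theta\in\cO_2$. Since $W(v)$ translates $(x,\xi)$ by $O(\theta|v|)$, it lies in $\cO_0$, uniformly for bounded $v$. By Taylor's formula, $\Delta$ therefore agrees with its Taylor polynomial of degree $<M$ modulo $\cO_M$.

\begin{lemma}\label{l: normal form}
There is a series $F(u,w)\in K[[u,w]]$, with $F(u,0)=\omega u+O(u^2)$, that has the following property. For $M\geq3$ let $F_M(u,\theta^2)$ be the part of $F(u,\theta^2)$ of degree $<M$. Then there are unitary operators $U=U_\theta$ such that
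\[ \Delta U-UF_M(u,\theta^2)\in\cO_M\qquad\text{and}\qquad\|u^nU^{\pm1}\psi\|\leq C_n\|u^n\psi\|\quad(n\geq0). \]
\end{lemma}
\begin{proof}
The Taylor series of $\Delta$ is a self-adjoint element of the completed $K$-algebra generated by $ix,i\xi,i\theta$. The derivation $(i\theta)^{-1}[u,\cdot]$ is an infinitesimal rotation. It is semisimple on each graded piece, commutes with adjoints, and has kernel $K[[u,i\theta]]$. Conjugation by $\exp(B/i\theta)$, with $B$ self-adjoint of degree $d\geq3$, changes the term of degree $d$ by $\pm\omega(i\theta)^{-1}[u,B]$ and preserves the terms of lower degree. Taking $d=3,4,\dots$ in turn, we conjugate $\Delta$ formally into $K[[u,i\theta]]$. The result is self-adjoint, hence even in $\theta$. This defines $F$.

To realize one of these conjugations by an operator, choose a real $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. Put $\tilde B=\chi(u)B\chi(u)$ and $U_t=\exp(t\tilde B/i\theta)$. In the eigenbasis of $u$, the operator $\tilde B$ is a band matrix with entries $O(u^{3/2})$, supported where $u$ is bounded. Hence $\theta^{-1}[u^n,\tilde B]u^{-n}$ is uniformly bounded, and Gronwall's inequality gives $\|u^nU_t\psi\|\leq C_n\|u^n\psi\|$ for $|t|\leq1$.

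Now apply $(i\theta)^{-1}[\tilde B,\cdot]$ one or more times to a polynomial in $x,\xi,\theta$. The result is a finite sum of powers of raising or lowering operators times smooth functions of $(u,\theta)$ with bounded support. For small $u$ it agrees with the corresponding formal commutator, so the two agree modulo $\cO_M$. The $M$-th formal commutator has degree at least $M$. By Taylor's formula in $t$, conjugation by $U_1$ agrees with the formal conjugation modulo $\cO_M$. We take $U$ to be the product of the operators for $3\leq d<M$.
\end{proof}

\subsection{Main results}
Define $S(E,w)=\sum_{k\geq0}S_k(E)w^k\in K[[E,w]]$ by
\[ F(S(E,w),w)=E,\qquad S(0,0)=0. \]
Thus $S(E,\theta^2)=\theta j$ is the Bohr--Sommerfeld condition for the level $j\in\mathbb J$. We solve it for $\theta^2$ in terms of $y=j^{-2}$. By Lagrange inversion, the solution of $V=yS(E,V)^2$ is $V=\sum_{k\geq1}V_k(E)y^k$, where
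\begin{equation}\label{eq: Vk}
V_k=\frac1k[w^{k-1}]\big(S_0+S_1w+S_2w^2+\cdots\big)^{2k}.
\end{equation}
Each $V_k$ is divisible by $S_0^{k+1}$, and so by $E^{k+1}$. By Euler's theorem,
\[ \sum_{j\in\mathbb J}j^{-2k}=(4^k-1)\zeta(2k)=q_k\pi^{2k}\qquad\text{with }q_k\in\Q_{>0}. \]
We may therefore define
\begin{equation}\label{eq: N}
N(E)=\sum_{j\in\mathbb J}V(E,j^{-2})=\sum_{k\geq1}q_k\pi^{2k}V_k(E)\in K[\pi^2][[E]].
\end{equation}
We will see that $N$ gives the full asymptotic expansion of $h$.

\begin{proposition}\label{p: trace}
Fix $M\geq3$ and put $\rho=s^{-1/2}$. As $s\to\infty$, uniformly for $0<\theta\leq s^{-3/4}$,
\[ h(s,\theta)=\frac\theta{2\pi}\sum_{j\in\mathbb J,\ \theta j\leq\rho}e^{-sF_M(\theta j,\theta^2)}+O(s^{1-M/4}). \]
\end{proposition}
\begin{proof}
We first record an almost orthogonality estimate. Let $A$ map a finite dimensional Hilbert space $\mathcal E$ into Schwartz space. Define $A^\sharp:\ell^2(\Z^2)\otimes\mathcal E\to L^2(\R)$ by $A^\sharp(e_p\otimes\psi)=T_pA\psi$. Let $p\neq0$ with $|p_1|\geq|p_2|$, and let $\chi$ be the indicator function of $|x|<\pi|p_1|$. Then $\chi T_p\chi=0$, and $\|(1-\chi)A\|\leq C_n|p|^{-2n}\|u^nA\|$ for integers $n\geq0$. If $|p_2|>|p_1|$ we use $\xi$ in place of $x$. In both cases $\|A^*T_pA\|\leq C_n|p|^{-2n}\|A\|\|u^nA\|$. Summing over $p$ gives
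\begin{equation}\label{eq: Gram}
\|(A^\sharp)^*A^\sharp-1\otimes A^*A\|\leq C_n\|A\|\,\|u^nA\|\qquad(n\geq2).
\end{equation}

Let $\Pi$ be the spectral projection onto $u\leq\rho$. Let $\Phi=(U|_{\operatorname{im}\Pi})^\sharp$, with $U$ as in Lemma \ref{l: normal form}. Applying \eqref{eq: Gram} to the restrictions of $U$ and of $\Delta U-UF_M$ to $\operatorname{im}\Pi$, we find
\begin{equation}\label{eq: intertwine}
\Phi^*\Phi=1+O(\rho^M),\qquad\Delta\Phi=\Phi(1\otimes F_M)+O(\rho^{M/2}).
\end{equation}

Put $\rho_1=s^{-2/3}$. We claim that every unit vector $\psi$ orthogonal to $\operatorname{im}\Phi$ satisfies $\delta:=\langle\Delta\psi,\psi\rangle\geq\eta\rho_1$. Let $\Pi_1$ be the projection onto $u\leq\rho_1$, and put $A=U(1-\Pi)U^{-1}\Pi_1$. The bounds on $U^{\pm1}$ give $\|A\|=O(\rho_1/\rho)$ and $\|u^2A\|=O(\rho_1^2)$, so $\|A^\sharp\|=o(1)$. The image of $(\Pi_1-A)^\sharp$ lies in that of $\Phi$. Therefore
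\[ \langle\Per(\Pi_1)\psi,\psi\rangle=\|(\Pi_1^\sharp)^*\psi\|^2=\|(A^\sharp)^*\psi\|^2=o(1). \]
By \eqref{eq: Poisson} and Mehler's formula,
\[ \Per(e^{-\beta u})=\sum_{v\in\Z^2}\frac{\theta}{4\pi\sinh(\beta\theta/2)}\exp\Big(-\frac\theta4\coth(\beta\theta/2)\,|v|_*^2\Big)W(v), \]
where $|v|_*^2$ is a fixed positive definite form of determinant one. For $\beta\in\{1/\rho_1,3/\rho_1\}$ we have $\beta\to\infty$ and $\beta\theta\to0$. The coefficients are then positive, with total mass $1+o(1)$ and second moment $O(1/\rho_1)$. Lemma \ref{l: gap} and the inequality $e^{-3u/\rho_1}\leq\Pi_1+e^{-2}e^{-u/\rho_1}$ now give
\[ 1-o(1)-C(\delta/\rho_1)^{1/2}\leq\langle\Per(e^{-3u/\rho_1})\psi,\psi\rangle\leq e^{-2}+o(1). \]
This proves the claim.

Identify the source of $\Phi$ with its image by the isometry $\Phi(\Phi^*\Phi)^{-1/2}$. By \eqref{eq: intertwine} and the claim, $\Delta$ is within $O(\rho^{M/2})$ of the direct sum of $1\otimes F_M$ and an operator bounded below by $\eta\rho_1$. For large $s$ we have $F_M\geq\omega u/2$ on $\operatorname{im}\Pi$, so both $\Delta$ and this direct sum are nonnegative. Duhamel's formula gives
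\[ e^{-s\Delta}=\Per\big(U\Pi e^{-sF_M}U^{-1}\big)+O(s\rho^{M/2})+O(e^{-\eta s\rho_1}) \]
in operator norm. We conclude by applying $\tau$.
\end{proof}

Write $\cL(\sum\alpha_nE^n)=\sum\alpha_nn!\,s^{-n-1}$ for the formal Laplace transform, and let a prime denote $d/dE$. Let $h_k(s)$ be the coefficient of $\theta^{2k}$ in the Taylor series of $h(s,\theta)$.

\begin{theorem}\label{t: expansion}
As $s\to\infty$ there are asymptotic expansions to all orders
\[ h(s)\sim\frac1{4\pi^2r}\cL(N'),\qquad h_k(s)\sim\frac1{2\pi}\cL(S_k')+(\text{a polynomial in }s). \]
\end{theorem}
\begin{proof}
For $s^{-3/4}\leq\theta\leq\pi r$, both $h(s,\theta)$ and the sum in Proposition \ref{p: trace} are $O(e^{-\eta s^{1/4}})$, the former by Lemma \ref{l: gap}. Hence \eqref{eq: average} gives
\[ h(s)=\frac1{2\pi^2r}\sum_{j\in\mathbb J}\int_0^{\rho/j}e^{-sF_M(\theta j,\theta^2)}\,\theta\,d\theta+O(s^{1-M/4}). \]
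Let $S^M$ and $V^M$ be obtained from $F_M$ as $S$ and $V$ are from $F$. Put $y=j^{-2}\leq4$ and $u=\theta j$. The map $u\mapsto E=F_M(u,yu^2)$ is invertible on a disc about $0$ that does not depend on $j$. On the corresponding disc, $\theta^2=V^M(E,y)$ is holomorphic and $O(y)$. We substitute $\theta\,d\theta=\frac12\partial_EV^M\,dE$ and apply Watson's lemma. The remainders carry a factor $j^{-2}$, so they can be summed. Each Taylor coefficient of $V^M$ in $E$ equals that of $V$ for large $M$. This proves the first expansion.

For the second, note that $\mu^{*n}(c^m)=0$ unless $|m|\leq Cn^2$. Hence
\[ h(s,\theta)=\sum_{l\leq k}h_l(s)\theta^{2l}+O(s^{4k+4}\theta^{2k+2}). \]
We expand the sum in Proposition \ref{p: trace} to the same order by the Euler--Maclaurin formula. The remainder is $O(s^{C_k}\theta^{2k+2})$, with the exponent $C_k$ independent of $M$. The terms at $u=\rho$ are exponentially small. The terms at $u=0$ contribute a polynomial in $s$ to each coefficient of $\theta^{2l}$. The main term is
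\[ \frac1{2\pi}\int_0^\rho e^{-sF_M(u,\theta^2)}du=\frac1{2\pi}\int_{F_M(0,\theta^2)}^{F_M(\rho,\theta^2)}e^{-sE}\,\partial_ES^M(E,\theta^2)\,dE. \]
Moving the lower limit to $0$ again changes each coefficient by a polynomial in $s$.

Now compare the two expansions at the $k+1$ points $\theta=s^{-B},2s^{-B},\dots,(k+1)s^{-B}$, where $B\geq 1$. Enlarging $C_k$ to at least $4k+4$, we find that the coefficients of $\theta^{2k}$ differ by $O(s^{C_k-2B}+s^{2kB+1-M/4})$. Taking first $B$ and then $M$ large, and applying Watson's lemma, proves the second expansion.
\end{proof}

\section{Local monodromy at the origin}\label{s: monodromy}
So far the $S_k$ are formal series. We now show that they converge, and we continue them to the origin $t=0$. It is convenient to use the variable $z=1/t=1-E$, so that $t=0$ becomes $z=\infty$.

\subsection{Background on diagonals and nilpotence}
The \emph{diagonal} of a series $\sum\alpha_{i_0,\dots,i_n}x_0^{i_0}\cdots x_n^{i_n}$ is $\sum\alpha_{i,\dots,i}t^i$. A diagonal $f$ of a rational function satisfies a Picard--Fuchs equation. Its minimal differential operator therefore has regular singularities and rational exponents \cite{Katz}. The \emph{nilpotence index} $\Nil(f)$ is the size of the largest Jordan block of the monodromy of this operator at $t=0$. Equivalently, $\Nil(f)-1$ is the highest power of $\log t$ in its solutions.

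\begin{theorem}[Harder--Kramer-Miller {\cite[\S2.2]{HKM}}]\label{t: HKM}
Let $n\geq1$, and let $f$ be the diagonal of a rational function in $n+1$ variables over a number field. Then $\Nil(f)\leq n$.
\end{theorem}

Let $\cP$ be the field of Puiseux series in $1/z$ over $\C$, and let $\lambda=\log z$. We regard $\cP[\lambda]$ as a differential ring, and write $\deg$ for the degree in $\lambda$. For $\beta\in\cP$, let $\beta_-$ be the sum of the terms of $\beta$ in $z^{-1},z^{-2},z^{-3},\dots$. The map $\beta\mapsto\beta_-$ commutes with $\partial_z$.

\subsection{Main results}
Consider the Laurent polynomial $P(x_1,x_2)=\sum_g\mu(g)x_1^{v_1(g)}x_2^{v_2(g)}$. For $y\in\R^2$, the function $P(e^y)$ is even, proper and strictly convex, with minimum $1$ at $y=0$. The function $P(e^{iy})$ is real, and attains its maximum $1$ only on $2\pi\Z^2$. For a Laurent polynomial $Q$ with algebraic coefficients and $z>1$, define
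\[ R_Q(z)=\sum_{n\geq0}\ct(QP^n)z^{-n-1},\qquad I_Q(z)=\frac d{dz}\int_{P(e^y)\leq z}Q(e^y)\,dy, \]
where $\ct$ denotes the constant term.

\begin{lemma}\label{l: vanishing cycle}
The function $I_Q$ is holomorphic near $[1,\infty)$. The function $R_Q(z)+(2\pi)^{-2}I_Q(z)\log(z-1)$ is holomorphic at $z=1$, and
\[ \ct\big(Qe^{s(P-1)}\big)\sim(2\pi)^{-2}\cL\big(I_Q(1-E)\big)\qquad(s\to\infty). \]
\end{lemma}
\begin{proof}
Since $P(e^y)$ has no critical values above $1$, the function $I_Q$ is analytic for $z>1$. Near $y=0$ write $P(e^y)=1+y^{T}A(y)y$, where $A$ is an even, real analytic, positive definite matrix. The coordinates $w=A(y)^{1/2}y$ are odd, so they preserve both $\R^2$ and $i\R^2$. If $Q(e^y)dy=q(w)dw$, then
\[ I_Q(z)=\frac12\int_0^{2\pi}q\big(\sqrt{z-1}\cos\varphi,\sqrt{z-1}\sin\varphi\big)\,d\varphi . \]
This is holomorphic at $z=1$. For $z<1$ near $1$, the same formula gives the density of the pushforward of $Q(e^{iy})dy$ from $(\R/2\pi\Z)^2$ under $P(e^{iy})$. The other two assertions follow by integrating $(z-P)^{-1}$ and $e^{s(P-1)}$ against this pushforward.
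\end{proof}

The next proposition says that $R_Q$, if nonzero, attains the bound of Theorem \ref{t: HKM}, and that it reappears as the coefficient of the logarithm. Statements of this kind are familiar from toric mirror symmetry (cf.\ \cite{Iri}). Here the positivity of $P$ replaces any nondegeneracy assumption.

\begin{proposition}\label{p: log coefficient}
There is a constant $A_P>0$ such that, for every $Q$, the expansion of $I_Q$ at $z=\infty$ has the form $\alpha+\beta\lambda$ with $\alpha,\beta\in\cP$ and $\beta_-=A_PR_Q$.
\end{proposition}
\begin{proof}
For large $d$, the series $t^dR_Q(t^{-d})$ is the diagonal of
\[ \frac{(x_0x_1x_2)^{2d}\,Q(x_1,x_2)}{1-(x_0x_1x_2)^dP(x_1,x_2)}. \]
By Lemma \ref{l: vanishing cycle}, $I_Q$ is a multiple of the difference of two branches of $R_Q$. It therefore solves the minimal equation of $R_Q$, and Theorem \ref{t: HKM} with $n=2$ shows that $I_Q=\alpha+\beta\lambda$ with convergent $\alpha,\beta\in\cP$.

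It follows that the Mellin transform
\[ \int_1^\infty z^{-\nu}I_Q(z)\,dz=\int_{\R^2}Q(e^y)P(e^y)^{-\nu}\,dy\qquad(\operatorname{Re}\nu\gg0) \]
continues meromorphically. For $n\geq0$, its coefficient of $(\nu+n)^{-2}$ at $\nu=-n$ is the coefficient of $z^{-n-1}$ in $\beta$.

To compute this coefficient, refine the normal fan of the Newton polygon of $P$ into cones spanned by bases $n_1,n_2$ of $\Z^2$. On such a cone put $y=-n_1\log t_1-n_2\log t_2$, with $t_1,t_2\in(0,1]$. Then $P=t_1^{-d_1}t_2^{-d_2}\tilde P(t_1,t_2)$, where $d_1,d_2$ are positive integers and the polynomial $\tilde P$ is positive on $[0,1]^2$. The cone contributes
\[ \int_{[0,1]^2}t_1^{d_1\nu}t_2^{d_2\nu}\,Q\tilde P^{-\nu}\,\frac{dt_1dt_2}{t_1t_2}. \]
We apply Taylor's formula to $\tilde P^{-\nu}$ in each variable. The coefficient of $(\nu+n)^{-2}$ is $(d_1d_2)^{-1}$ times the coefficient of $t_1^{d_1n}t_2^{d_2n}$ in $Q\tilde P^n$, and the latter is $\ct(QP^n)$. The proposition follows with $A_P=\sum(d_1d_2)^{-1}$, summed over the cones.
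\end{proof}

\begin{theorem}\label{t: degrees}
Each series $S_k$ converges and continues analytically along $z\in[1,\infty)$. Its expansion at $z=\infty$ lies in $\cP[\lambda]$, and
\[ \deg S_0=2,\qquad\deg S_k=1\quad(k\geq1). \]
\end{theorem}
\begin{proof}
Consider the generating function of the $2k$-th moments of the area,
\begin{equation}\label{eq: Rk}
R_k(z)=\frac{(-1)^k}{r^{2k}(2k)!}\sum_{n\geq0}z^{-n-1}\sum_{m\in\Z}m^{2k}\mu^{*n}(c^m).
\end{equation}
It is the coefficient of $\theta^{2k}$ in $\tau((z-1+\Delta)^{-1})$, expanded in powers of $1/z$.

Identify $W(v)$ with $x_1^{v_1}x_2^{v_2}$. The rule $W(v)W(v')=e^{-i\theta(v_1v_2'-v_2v_1')/2}W(v+v')$ then deforms the product of Laurent polynomials, and each coefficient in $\theta$ is a bidifferential operator in $x_1\partial_{x_1}$ and $x_2\partial_{x_2}$. At $\theta=0$ the element $z-1+\Delta$ is $z-P$. Solving for its inverse order by order, we see that each coefficient in $\theta$ is a finite sum of terms $Q/(z-P)^{l+1}$. Thus there are finitely many Laurent polynomials $Q_{kl}$, with algebraic coefficients, such that
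\[ R_k=\sum_l(-\partial_z)^lR_{Q_{kl}},\qquad\text{or equivalently}\qquad h_k(s)=\sum_ls^l\ct\big(Q_{kl}e^{s(P-1)}\big). \]
We compare Theorem \ref{t: expansion} with Lemma \ref{l: vanishing cycle}, using $s\cL(g)=g(0)+\cL(g')$. This gives
\[ S_k'=\frac1{2\pi}\sum_l(-\partial_z)^lI_{Q_{kl}}, \]
which proves convergence and analytic continuation.

By Proposition \ref{p: log coefficient}, we have $S_k'=\alpha_k+\beta_k\lambda$ with $(\beta_k)_-=\frac{A_P}{2\pi}R_k$. The terms of the inner sum in \eqref{eq: Rk} are nonnegative, and $\mu^{*n}(c)>0$ for some $n$. So $R_k\neq0$, and $\deg S_k'=1$ for all $k$. An antiderivative of $\alpha_k+\beta_k\lambda$ has degree $2$ if $\beta_k$ contains a term in $z^{-1}$, and degree $1$ otherwise. The coefficient of $z^{-1}$ in \eqref{eq: Rk} is $1$ for $k=0$ and $0$ for $k\geq1$.
\end{proof}

\begin{corollary}\label{c: degree of Vk}
For $k\geq2$, the expansion of $V_k$ at $z=\infty$ has degree $4k-1$.
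\end{corollary}
\begin{proof}
A monomial in \eqref{eq: Vk} with $l\geq1$ factors other than $S_0$ has degree $2(2k-l)+l=4k-l$. The only term with $l=1$ is $2S_0^{2k-1}S_{k-1}$.
\end{proof}

\section{Applications}\label{s: applications}
We now return to Green functions. We say that $G$ is \emph{of Heisenberg type} if it has a finite normal subgroup $G_0$ with $G/G_0\cong H_r$ for some $r\geq1$. An admissible measure $\mu$ on $G$ has admissible image on $H_r$, and we let $S_k$, $V_k$ and $N$ be the series attached to this image. Put
\[ R(z)=z^{-1}f_\mu(1/z). \]

\begin{lemma}\label{l: edge}
Let $G$ be of Heisenberg type. As $z\to1^+$ there is an asymptotic expansion
\[ R(z)\sim A(E)-\frac{N'(E)}{4\pi^2r|G_0|}\log(z-1),\qquad A\in\C[[E]], \]
which may be differentiated term by term.
\end{lemma}
\begin{proof}
Define $h_G(s)$ for $G$ in the same way as $h(s)$. Split $\ell^2(G)$ into the $G_0$-invariant vectors and their complement. A vector $\psi$ in the complement is the average of $\psi-g\psi$ over $g\in G_0$. As in Lemma \ref{l: gap}, it follows that $1-\sum\mu(g)g\geq\eta$ there. Hence $h_G(s)=|G_0|^{-1}h(s)+O(e^{-\eta s})$. Next,
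\[ \partial_z^nR(z)=\int_0^\infty(-s)^ne^{-(z-1)s}h_G(s)\,ds. \]
For $l\geq0$, the integral $\int_1^\infty l!\,s^{-l-1}e^{-(z-1)s}ds$ equals $-E^l\log(z-1)$ plus an entire function. The lemma now follows from Theorem \ref{t: expansion}.
\end{proof}

\subsection{Linear differential equations}

\begin{theorem}\label{t: not D-finite}
Let $\mu$ be an admissible measure on a group of Heisenberg type. Then $f_\mu$ is not $D$-finite. In particular, it is not the diagonal of a rational function.
\end{theorem}
\begin{proof}
Suppose that a nonzero operator $L\in\C[z][\partial_z]$ annihilates $R$. The coefficients of $R$ lie in $K$, so we may take $L\in K[z][\partial_z]$. Then $L$ annihilates the formal expansion in Lemma \ref{l: edge}, and hence the coefficient of the logarithm. By \eqref{eq: N},
\[ \sum_{k\geq1}q_k\pi^{2k}L(V_k')=0. \]
Each $L(V_k')$ lies in $K[[E]]$, and only finitely many contribute to a given power of $E$. Since $\pi$ is transcendental, $L(V_k')=0$ for every $k$.

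We continue this identity to $z=\infty$. By Corollary \ref{c: degree of Vk}, $L$ has solutions in $\cP[\lambda]$ of degree at least $4k-2$ for all $k\geq2$. The derivatives with respect to $\lambda$ of a solution of degree $d$ give $d+1$ independent solutions. So the order of $L$ is at least $4k-1$ for every $k\geq 2$, which is absurd.
\end{proof}

\subsection{Algebraic differential equations}
An element $g$ of a differential field of characteristic zero is $D$-algebraic if $\Q(g,g',g'',\dots)$ has finite transcendence degree over $\Q$. This is equivalent to the existence of a nonzero polynomial relation over $\Q$ among the derivatives of $g$. For power series it agrees with the definition in the introduction. The $D$-algebraic elements form a differential subfield that contains the constants and is closed under antiderivatives.

We will degenerate $N$ to a sum of rescaled algebraic functions. The following lemma shows that such a sum has too many branches to be $D$-algebraic.

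\begin{lemma}\label{l: many branches}
Let $\phi\in y\C[[y]]$ be algebraic over $\C(y)$ and not rational, and put
\[ \Theta(y)=\sum_{m\geq1,\ m\text{ odd}}\phi(y/m^2),\qquad\vartheta=y\frac d{dy}. \]
Then $\Theta,\vartheta\Theta,\vartheta^2\Theta,\dots$ are algebraically independent over $\C$.
\end{lemma}
\begin{proof}
Let $B\subset\C^\times$ be the finite set of nonzero points where some branch of $\phi$ is singular. For $p\in\C^\times$ let $\gamma_p$ be the loop that starts near $0$, follows the segment $[0,p]$ slightly to its left, circles $p$ once, and returns the same way. The loops $\gamma_b$ for $b\in B$, together with a small circle about $0$, generate $\pi_1(\C^\times\smallsetminus B)$. Since $\phi$ is not rational, some $\gamma_b$ moves $\phi$. Choose such a $b$ with $|b|$ minimal, and put $Z=\gamma_b\phi-\phi$. This is a convergent Puiseux series at $0$, possibly with a pole.

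The series $Z$ has infinitely many terms. Otherwise $\gamma_b$ would fix $Z$, and $\phi$ would have the infinitely many branches $\phi+nZ$. It follows that $\vartheta Z,\vartheta^2Z,\dots$ are linearly independent over $\C$.

Let $\ell$ be a large prime. The loop $\gamma_{b\ell^2}$ fixes every branch of $\phi(y/m^2)$ unless $b\ell^2/m^2\in B$. In that case $\ell/m$ lies in a fixed finite set of rational numbers, so $\ell\mid m$. If moreover $m>\ell$, the loop fixes the principal branch, by the minimality of $|b|$. The sum defining $\Theta$ can be continued term by term. Applying these loops in succession, we see that
\[ \Theta(y)+Z(y/\ell_1^2)+\dots+Z(y/\ell_n^2) \]
is a branch of $\Theta$ for any distinct large primes $\ell_1,\dots,\ell_n$.

Suppose that $\Psi(\Theta,\vartheta\Theta,\dots,\vartheta^{n-1}\Theta)=0$ for a polynomial $\Psi$. Fix a small $y\neq 0$ on the initial part of $\gamma_b$, and consider
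\[ \Xi(t_1,\dots,t_n)=\Big(\vartheta^l\Theta(y)+\sum_{i=1}^n(\vartheta^lZ)(t_iy)\Big)_{0\leq l<n}. \]
Then $\Psi\circ\Xi$ vanishes whenever $t_i=\ell_i^{-2}$ for distinct large primes $\ell_i$. In each variable it is a convergent Puiseux series at $0$ with at most a pole. Taking the variables one at a time, we conclude that it vanishes identically. The Jacobian of $\Xi$ is $\det\big((\vartheta^{l+1}Z)(t_iy)\big)/(t_1\cdots t_n)$, which is not identically zero by linear independence. So the image of $\Xi$ contains an open subset of $\C^n$, and $\Psi=0$.
\end{proof}

\begin{theorem}\label{t: not D-algebraic}
Let $\mu$ be an admissible measure on a group of Heisenberg type. Then $f_\mu$ is not $D$-algebraic.
\end{theorem}
\begin{proof}
Suppose that it is. Then so are $R$ and its formal expansion from Lemma \ref{l: edge}, viewed in $\C((E))(\log(z-1))$. Adding $1$ to the logarithm is an automorphism of this differential field. Subtracting the expansion from its image shows that $N'$ is $D$-algebraic. So $\Psi(N,N',\dots,N^{(n)})=0$ for a nonzero polynomial $\Psi$ over $\Q$.

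Since $\pi$ is transcendental and $N\in K[\pi^2][[E]]$, we may replace $\pi^2$ by an indeterminate $\varpi$ with $\varpi'=0$. Thus
\[ N_\varpi=\sum_{k\geq1}q_k\varpi^kV_k \]
satisfies the same equation. The coefficient of each power of $\varpi$ in that equation is a differential relation among finitely many $S_k$. By Theorem \ref{t: degrees}, these relations continue to $z=\infty$. From now on we regard the $S_k$ as elements of $\cP[\lambda]$, and $N_\varpi$ as a $D$-algebraic element of $\cP[\lambda][[\varpi]]$.

The field $\cP$ is algebraically closed, and $\deg S_0=2>1=\deg S_1$. So there is a linear factor $X=\lambda-\lambda_0$ of $S_0$, with $\lambda_0\in\cP$, such that
\[ e=\ord_XS_0\in\{1,2\},\qquad\kappa=e-\ord_XS_1\in\{1,2\}. \]
The derivative of a Puiseux series has no term in $z^{-1}$, so $X'\in\cP^\times$. We work in $\cP((X))[[\varpi]]$.

For all $l\geq1$ we have $\ord_X(S_l/S_0)\geq-2$, and $\ord_X(S_1/S_0)=-\kappa$. Therefore $X^{l\kappa}S_l/S_0$ lies in $\cP[[X]]$. Its constant term $\sigma_l$ is nonzero for $l=1$ and zero for $l\geq3$. Let $\phi(y)=\sum_{k\geq1}\phi_ky^k$ be the solution of
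\begin{equation}\label{eq: phi}
\phi=y(1+\sigma_1\phi+\sigma_2\phi^2)^2 .
\end{equation}
Write $S_0=\alpha X^e(1+O(X))$ with $\alpha\in\cP^\times$. By \eqref{eq: Vk} and Lagrange inversion,
\[ V_k=\alpha^{2k}X^{2ek-(k-1)\kappa}\big(\phi_k+O(X)\big). \]
Setting $y=\alpha^2\varpi X^{2e-\kappa}$, we obtain
\[ Y:=X^{-\kappa}N_\varpi\in\cP[[X,y]],\qquad Y\equiv Y_0(y):=\sum_{k\geq1}q_k\phi_ky^k\pmod X. \]

Consider the derivation $D=(X/X')\,d/dE$. It satisfies
\[ DX=X,\qquad D\cP\subset X\cP,\qquad Dy=(2e-\kappa+O(X))y. \]
It therefore preserves $\cP[[X,y]]$, and reduces modulo $X$ to the $\cP$-linear derivation $(2e-\kappa)\vartheta$. Note that $2e-\kappa>0$.

The elements $Y,DY,D^2Y,\dots$ lie in the field generated over $\cP(X)$ by the derivatives of $N_\varpi$, which has finite transcendence degree over $\cP(X)$. So they satisfy a polynomial relation with coefficients in $\cP[X]$, not all divisible by $X$. Reducing modulo $X$, we get a nonzero relation over $\cP$ among $Y_0,\vartheta Y_0,\vartheta^2Y_0,\dots$. Its coefficients, together with $\sigma_1$ and $\sigma_2$, generate a finitely generated extension of $\Q$. We embed this extension in $\C$.

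By the definition of $q_k$, we now have $Y_0(y)=\Theta(4y/\pi^2)$, with $\Theta$ as in Lemma \ref{l: many branches}. Since $\sigma_1\neq0$, equation \eqref{eq: phi} expresses $y$ as a rational function of $\phi$ of degree at least two. Hence $\phi$ is algebraic and not rational. This contradicts Lemma \ref{l: many branches}.
\end{proof}

\begin{corollary}\label{c: degree four}
Let $G$ be a finitely generated nilpotent group of growth degree at most four, and let $\Sigma$ be any finite symmetric generating set. The following are equivalent:
\begin{enumerate}
\item[(I)] $G$ is virtually abelian.
\item[(II)] The cogrowth series of $(G,\Sigma)$ is the diagonal of a rational function.
\item[(III)] The cogrowth series of $(G,\Sigma)$ is $D$-algebraic.
\end{enumerate}
\end{corollary}
\begin{proof}
That (I) implies (II) is known \cite{Bis}, and diagonals are $D$-finite. Suppose that (I) fails. The torsion subgroup $G_0$ is finite, and $G/G_0$ is torsion-free and nonabelian. By the Bass--Guivarc'h formula, the growth degree is $\sum_i i\,d_i$, where $d_i$ is the rank of the $i$-th lower central quotient. Since $d_1\geq2$ and $d_2\geq1$, we must have $d_1=2$, $d_2=1$, and $d_i=0$ for $i\geq3$. Thus $G/G_0\cong H_r$ for some $r$, and (III) fails by Theorem \ref{t: not D-algebraic}.
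\end{proof}

\subsection{Examples and questions}

\begin{example}
Let $\mu$ be the uniform measure on $\{a^{\pm1},b^{\pm1}\}\subset H$. The cogrowth series
\[ 1+4t^2+28t^4+232t^6+2156t^8+\cdots \]
counts closed walks on $\Z^2$ with signed area zero, and by Theorem \ref{t: not D-algebraic} it is not $D$-algebraic. Here $\Delta=1-\frac12(\cos x+\cos\xi)$, and
\[ F(u,\theta^2)=\frac u2-\frac{u^2}{16}-\frac{\theta^2}{64}+\cdots,\qquad N(E)=2\pi^2E^2+\Big(\pi^2+\frac{\pi^4}{12}\Big)E^3+\cdots. \]
Theorem \ref{t: expansion} gives
\[ h(s)=\frac1{s^2}+\Big(\frac32+\frac{\pi^2}8\Big)\frac1{s^3}+O(s^{-4}). \]
The second term corresponds to the first finite-size correction to L\'evy's area law, studied in \cite{BCBC,MO}. It already shows a power of $\pi$ entering the expansion.
\end{example}\begin{example}
There are nilpotent groups of every growth degree at least four whose cogrowth series is not $D$-finite. Take $H\times\Z^d$, generated by the union of finite symmetric generating sets of the two factors. Its continuous time return probability is $h_H(ps)h_{\Z^d}((1-p)s)$, where $p\in\Q$ is the proportion of generators in $H$. By Laplace's method, the expansion of the second factor is a constant times $s^{-d/2}$ times a unit of $K[[s^{-1}]]$.

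If the cogrowth series were $D$-finite, the product would satisfy a linear differential equation over $K[s]$. Its derivatives are bounded, so its expansion to all orders can be differentiated term by term. The coefficients of this expansion would then satisfy a linear recurrence with polynomial coefficients over $K$, and would span a finite dimensional $K$-vector space. The same would follow for the coefficients of $N$. But these are polynomials in $\pi^2$ of unbounded degree, since $V_k\neq0$ for all $k\geq2$ by Corollary \ref{c: degree of Vk}.
\end{example}

The proof depends on the levels of the harmonic oscillator forming an arithmetic progression, which is what produces the values $\zeta(2k)$ in \eqref{eq: N}. For other nilpotent groups one expects values of other spectral zeta functions, whose linear independence is not known in general. In view of \cite{BM}, a positive answer to the following question would complete the classification of amenable groups with $D$-finite cogrowth.

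\begin{question}
If a virtually nilpotent group has a $D$-finite cogrowth series for some finite symmetric generating set, must it be virtually abelian?
\end{question}

Diagonals are algebraic modulo primes, but our argument gives no information in positive characteristic.

\begin{question}
Is the cogrowth series of $(H,\{a^{\pm1},b^{\pm1}\})$ transcendental over $\mathbb F_p(t)$ for every odd prime $p$?
\end{question}

\end{document}
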